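\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Traveling vortex pairs by reflection]
{Traveling vortex pairs for 2D Euler equations by a reflection argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Cao, Lai and Zhan on the desingularization of a traveling pair of point vortices with a general nondecreasing vorticity function. Bounded and unbounded vorticity functions are treated together, and no Ambrosetti--Rabinowitz-type condition is needed. The solutions come from Schauder's theorem, applied on a convex set of vorticities defined by reflection inequalities.
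\end{abstract}

\maketitle

\section{Introduction and Main results}

In terms of the vorticity $\omega$ and the stream function $\Psi$, the Euler equations for an ideal incompressible fluid in the plane read
\begin{equation}\label{euler}
 \partial_t\omega+\mathbf v\cdot\nabla\omega=0,\qquad
 \mathbf v=\nabla^\perp\Psi,\qquad \Psi=(-\Delta)^{-1}\omega .
\end{equation}
Here $\nabla^\perp=(\partial_{2},-\partial_{1})$, and $(-\Delta)^{-1}$ is convolution with $-\frac1{2\pi}\log|x|$ (see \cite{MB}). For bounded, compactly supported vorticity, the first equation means that $\partial_t\omega+\nabla\cdot(\omega\mathbf v)=0$ in the sense of distributions.

Let $\kappa,r>0$ and put
\begin{equation}\label{pair}
 b_1=(r,0),\qquad b_2=(-r,0),\qquad W=\frac{\kappa}{4\pi r}.
\end{equation}
Two point vortices of intensities $\kappa$ and $-\kappa$, started at $b_1$ and $b_2$, translate with velocity $(0,-W)$. The desingularization problem asks for solutions $\omega(x,t)=\zeta(x_1,x_2+Wt)$ of \eqref{euler} whose profile $\zeta$ is a bounded function close to this pair. The equation for the profile is
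\begin{equation}\label{steady}
 \nabla\cdot\big(\zeta\,\nabla^\perp(\phi-Wx_1)\big)=0,\qquad \phi=(-\Delta)^{-1}\zeta .
\end{equation}
As usual, we take $\zeta$ odd in $x_1$ and seek it in the form
\begin{equation}\label{semi}
 \zeta=\lambda f(\phi-Wx_1-\mu)\quad\text{in }\ \Pi=\{x\in\R^2\mid x_1>0\}.
\end{equation}
The strength parameter $\lambda$ is large, the flux constant $\mu$ is unknown, and the vorticity function $f:\R\to\R$ is given and satisfies
\begin{itemize}
\item[(H1)] $f=0$ on $(-\infty,0]$ and $f>0$ on $(0,+\infty)$.
\end{itemize}

Steady vortex pairs were constructed variationally by Norbury \cite{Nor} and by Burton \cite{Bu}. The pair \eqref{pair} was desingularized by Turkington \cite{Tur} for the Heaviside function, and by Smets and Van Schaftingen \cite{SV} for $f(s)=s_+^p$, $p>1$. Cao, Lai and Zhan \cite{CLZ} then treated general nondecreasing $f$, and Wang \cite{Wa} obtained a counterpart in which the rearrangement class of $\zeta$ is prescribed instead of $f$. For particular profiles, finer information comes from the implicit function theorem \cite{HM} or from Lyapunov--Schmidt reduction \cite{DDMP}. These two methods invert a linearized operator, which is not available for an arbitrary monotone $f$.

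Our aim is to prove the two theorems of \cite{CLZ} by a short and elementary argument. The first is the following.

\begin{theorem}[{\cite[Theorem 1.1]{CLZ}}]\label{thm1}
Let $b_1,b_2,W$ be as in \eqref{pair}, and let $f$ be bounded, nondecreasing and satisfy {\rm(H1)}. There is $L>0$ such that, for every sufficiently large $\lambda$, \eqref{euler} has a traveling solution
\[
 \omega^\lambda(x,t)=\zeta^\lambda(x_1,x_2+Wt),\qquad
 \Psi^\lambda(x,t)=\phi^\lambda(x_1,x_2+Wt)
\]
with the following properties.
\begin{itemize}
\item[(i)] $\zeta^\lambda=\lambda f(\phi^\lambda-Wx_1-\mu^\lambda)$ at every point of $\Pi$, where $\mu^\lambda=\frac{\kappa}{4\pi}\log\lambda+O(1)$.
\item[(ii)] $\zeta^\lambda(x_1,x_2)=-\zeta^\lambda(-x_1,x_2)=\zeta^\lambda(x_1,-x_2)$ for all $x\in\R^2$.
\item[(iii)] $\supp\zeta^\lambda\subset B_{L\lambda^{-1/2}}(b_1)\cup B_{L\lambda^{-1/2}}(b_2)$.
\item[(iv)] $\zeta^\lambda\rightharpoonup\kappa\bm\delta(x-b_1)-\kappa\bm\delta(x-b_2)$ in the sense of measures as $\lambda\to+\infty$.
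\end{itemize}
\end{theorem}

The second theorem allows $f$ to be unbounded. We prove it under the single growth condition
\begin{itemize}
\item[(G)] $\displaystyle\liminf_{s\to+\infty}f(s)e^{-4\pi s/\kappa}=0$.
\end{itemize}

\begin{theorem}\label{thm2}
All conclusions of Theorem \ref{thm1} hold for every nondecreasing $f$ satisfying {\rm(H1)} and {\rm(G)}.
\end{theorem}

\begin{remarks}
1) Theorem \ref{thm2} contains Theorem \ref{thm1}, since a bounded $f$ satisfies (G). Neither theorem requires $f$ to be continuous.

2) Let $F(s)=\int_0^sf$. For unbounded $f$, the hypotheses (H2) and (H3) of \cite{CLZ} ask for $\vartheta_0\in(0,1)$ and $\vartheta_1>0$ such that
\[
 F(s)\le(\vartheta_0s+\vartheta_1)f(s)\ \text{ for } s\ge0,
 \qquad \liminf_{s\to+\infty}f(s)e^{-\vartheta_2s}=0,
\]
where $\vartheta_2=\frac{4\pi}{\kappa}\min\{2\vartheta_0,2-2\vartheta_0\}$. Since $\vartheta_2\le4\pi/\kappa$, the second condition implies (G). Thus Theorem \ref{thm2} contains the second theorem of \cite{CLZ} and shows that (H2) can be dropped.
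\end{remarks}

The proof in \cite{CLZ} follows Turkington's vorticity method. One maximizes an energy penalized by the convex conjugate of $F$, and estimates in turn the total energy, the energy of the core and the Lagrange multiplier. A concentration lemma then bounds the diameter of the core, and an energy comparison locates it. Unbounded $f$ requires a truncation and a second series of estimates.

Here these steps are replaced by one pointwise inequality, Lemma \ref{key}. We work from the start in the disk $B_{L\lambda^{-1/2}}(b_1)$, with vorticities that decrease under outward reflection across every line missing a smaller concentric disk. Such vorticities form a convex set, and reflection inequalities survive composition with any nondecreasing $f$. The logarithmic potential preserves them too, with a gain proportional to the distance from the line to the center of vorticity. This distance can be small only for nearly vertical lines, and for those the opposite vortex and the term $-Wx_1$ together have the favorable sign. Schauder's theorem then gives a solution. The argument does not identify this solution as an energy maximizer, and it says nothing about stability.

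Several ingredients are borrowed. The map $T$ below and the use of Steiner symmetry to handle jumps of $f$ appear in \cite{CLZ}, where they serve to derive the Euler--Lagrange equation. The final use of the maximum principle is also as in \cite{CLZ}. Related maps were iterated numerically by Eydeland and Turkington \cite{ET}. Our reflection condition is the analogue for functions of the $\rho$-reflection property of Feldman and Kim \cite{FK}, which descends from Alexandrov's method (see also \cite{CG}). Folding a kernel across a line is the basic step of the method of moving planes in integral form \cite{CLO}. Schauder's theorem has been applied to the boundary curve of a touching pair of patches in \cite{HT} and \cite{DMW}. What appears to be new is Lemma \ref{key} and the invariant set that it provides.

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

From now on $f$ is nondecreasing and satisfies (H1) and (G). We identify $\R^2$ with $\mathbb C$, write $\bar z$ for the complex conjugate, and write $z\cdot w$ for the Euclidean scalar product. The Green's function and Green's operator of $\Pi$ are
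\[
 G(x,y)=\frac1{2\pi}\log\frac{|x+\bar y|}{|x-y|}
 =\frac1{4\pi}\log\Big(1+\frac{4x_1y_1}{|x-y|^2}\Big),\qquad
 \G\zeta(x)=\int_\Pi G(x,y)\zeta(y)\,dy .
\]

\subsection{Fixed point problem}

Put $c=\kappa/(256\pi)$. Since $f(c)>0$, we can fix $L\ge8$ with
\begin{equation}\label{L}
 f(c)\,|B_{L/2}(0)|>\kappa .
\end{equation}
Let $D=\overline{B_L(0)}$. Next fix $M\ge\kappa/|D|$ with
\begin{equation}\label{M}
 f(\rho)\le M,\qquad\text{where }\ \rho=c+1+\frac{\kappa}{4\pi}\log(4L^2M).
\end{equation}
This is possible by (G), because $M$ is a fixed positive multiple of $e^{4\pi\rho/\kappa}$. The numbers $L$ and $M$ depend only on $f$ and $\kappa$, and so will all constants denoted by $C$ or implied by $O(\cdot)$ in Lemmas \ref{def}--\ref{fix}.

We rescale around $b_1$ by setting
\begin{equation}\label{scale}
 \varepsilon=\frac1{2r\sqrt\lambda},\qquad
 x=b_1+\lambda^{-1/2}z=r(1+2\varepsilon z),\qquad \zeta(x)=\lambda\xi(z).
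\end{equation}
We always assume $4L\varepsilon\le1$, so that $z\in D$ implies $x\in\Pi$. Suppose that $\xi$ is bounded, vanishes outside $D$ and has integral $\kappa$. Since $2rW=\kappa/(2\pi)$, we have for $z\in D$
\begin{equation}\label{stream}
 \G\zeta(x)-Wx_1=u_\xi(z)+\frac{\kappa}{2\pi}\log\frac1\varepsilon-Wr,
\end{equation}
where $u_\xi=N+\re\Phi$ is the continuous function given by
\[
 N(z)=\frac1{2\pi}\int_D\log\frac1{|z-w|}\,\xi(w)\,dw,\qquad
 \Phi(z)=\frac1{2\pi}\int_D\Big[\log\big(1+\varepsilon(z+\bar w)\big)-\varepsilon z\Big]\xi(w)\,dw .
\]

Call a half-plane \emph{admissible} if it has the form
\[
 H=\{w\mid\ell(w)>0\},\qquad \ell(w)=\tau-w\cdot\nu,\qquad |\nu|=1,\quad \tau\ge1 .
\]
The reflection of $w$ across $\partial H$ is denoted by $w'=w+2\ell(w)\nu$. Expanding the square gives
\begin{equation}\label{refl}
 |z'-w|^2-|z-w|^2=4\ell(z)\ell(w).
\end{equation}
Taking $w=0$, we see that $|z|<|z'|$ for $z\in H$.

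Let $\A$ be the set of measurable functions $\xi:\R^2\to\R$ such that
\begin{itemize}
\item[(a)] $0\le\xi\le M\chi_D$ and $\int\xi=\kappa$;
\item[(b)] for each $z_1$, $\xi(z_1,z_2)$ is even in $z_2$ and nonincreasing in $|z_2|$;
\item[(c)] $\xi(z)\ge\xi(z')$ for every admissible $H$ and every $z\in H$.
\end{itemize}
Regarded as a subset of $L^2(D)$, the set $\A$ is bounded and convex, and it contains $\kappa\chi_D/|D|$. It is also closed, because the pointwise upper limit of an a.e.\ convergent sequence in $\A$ satisfies (a)--(c).

\begin{lemma}\label{def}
Let $\xi\in\A$, and let $\zeta$ be given by \eqref{scale}. Then $\G\zeta$ is even in $x_2$ and strictly decreasing in $|x_2|$ on $\Pi$. Moreover, there is $\mu\in\R$ such that
\[
 T\xi:=f(u_\xi-\mu)\chi_D
\]
has integral $\kappa$. As an element of $L^2(D)$, $T\xi$ does not depend on the choice of such a $\mu$.
\end{lemma}

\begin{proof}
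For fixed positive $x_1\ne y_1$ we have $G(x,y)=g(|x_2-y_2|)$, with $g$ continuous and strictly decreasing. For $a>0$, the integral $\int_{-a}^ag(|x_2-y_2|)\,dy_2$ is even in $x_2$, and its derivative at $x_2>0$ is $g(x_2+a)-g(|x_2-a|)<0$. By (b), the superlevel sets of $\zeta(y_1,\cdot)$ are intervals centered at $0$. Integrating over the levels and over $y_1$ proves the first assertion.

By \eqref{stream} and Fubini's theorem, every level set of $u_\xi$ is therefore null. Since $f$ has at most countably many discontinuities, for each $\mu\in\R$
\begin{equation}\label{ae}
 f\ \text{ is continuous at }\ u_\xi(z)-\mu\ \text{ for a.e. }z\in D .
\end{equation}
By dominated convergence, $\int_Df(u_\xi-\mu)$ is continuous in $\mu$. It vanishes for $\mu\ge\max_Du_\xi$, and by \eqref{L} it exceeds $\kappa$ for $\mu\le\min_Du_\xi-c$. Hence it takes the value $\kappa$. Two choices of $\mu$ give ordered functions with the same integral, and these agree a.e.
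\end{proof}

\subsection{Reflection estimate}

The next lemma is the main step.

\begin{lemma}\label{key}
The following holds for all sufficiently small $\varepsilon$. If $\xi\in\A$, $H$ is admissible, $z\in H$ and $z'\in D$, then
\[
 u_\xi(z)-u_\xi(z')\ge\frac{\kappa}{16\pi L^2}\,(\tau-1)\,|z-z'| .
\]
\end{lemma}

\begin{proof}
Note that $z\in D$. Write $z=m-s\nu$ and $z'=m+s\nu$, so that $s=\ell(z)>0$, $m\cdot\nu=\tau$ and $|m|\le L$.

The center of vorticity $p=\kappa^{-1}\int w\,\xi(w)\,dw$ is real by (b). Put $d=\ell(p)=\tau-p\nu_1$. Since $\ell(w')=-\ell(w)$, property (c) gives
\begin{equation}\label{moment}
 \kappa d=\int_{\R^2}\ell(w)\xi(w)\,dw=\int_H\ell(w)\big(\xi(w)-\xi(w')\big)\,dw\ge0 .
\end{equation}
This holds for every admissible half-plane, and the cases $\tau=1$, $\nu=(\pm1,0)$ show that $|p|\le1$. Consequently
\begin{equation}\label{d}
 d\ge\tau-|\nu_1|\ge(\tau-1)+\tfrac12\nu_2^2 .
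\end{equation}

We first estimate $N$. For $w\in H\cap D$, the inequality $\log a\ge1-1/a$ and \eqref{refl} give
\[
 \log\frac{|z'-w|^2}{|z-w|^2}\ge\frac{4s\,\ell(w)}{|z'-w|^2}\ge\frac{s\,\ell(w)}{L^2}.
\]
The logarithm changes sign when $w$ is replaced by $w'$. The difference $\xi(w)-\xi(w')$ is nonnegative on $H$ and vanishes on $H\setminus D$. Hence, by \eqref{moment},
\begin{equation}\label{self}
 N(z)-N(z')=\frac1{4\pi}\int_H\log\frac{|z'-w|^2}{|z-w|^2}\,\big(\xi(w)-\xi(w')\big)\,dw
 \ge\frac{\kappa sd}{4\pi L^2}.
\end{equation}

The function $\Phi$ is holomorphic, and for $q\in D$
\[
 \frac{d\Phi}{dq}(q)=\frac1{2\pi}\int_D\Big[\frac{\varepsilon}{1+\varepsilon(q+\bar w)}-\varepsilon\Big]\xi(w)\,dw
 =-\frac{\kappa\varepsilon^2}{2\pi}(q+p)+O(\varepsilon^3).
\]
Integrating along the segment from $z$ to $z'$, we get
\begin{equation}\label{image}
 \re\Phi(z)-\re\Phi(z')\ge\frac{\kappa s\varepsilon^2}{\pi}\Big(\re\big(\nu(m+p)\big)-C\varepsilon\Big).
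\end{equation}
By \eqref{d} we have $2m_2\nu_2\le1+L^2\nu_2^2\le1+2L^2d$. Therefore
\[
 \re\big(\nu(m+p)\big)=m_1\nu_1-m_2\nu_2+p\nu_1=2\tau-d-2m_2\nu_2\ge1-(1+2L^2)d .
\]
Adding \eqref{self} and \eqref{image} now yields
\[
 u_\xi(z)-u_\xi(z')\ge\frac{\kappa s}{\pi}
 \Big[\Big(\frac1{4L^2}-(1+2L^2)\varepsilon^2\Big)d+\varepsilon^2(1-C\varepsilon)\Big].
\]
If $C\varepsilon\le1$ and $(1+2L^2)\varepsilon^2\le1/(8L^2)$, the bracket is at least $d/(8L^2)$. The lemma follows, since $d\ge\tau-1$ and $2s=|z-z'|$.
\end{proof}

\subsection{Existence of the vortex pair}

Lemma \ref{key} makes $\A$ invariant and also keeps the vorticity away from $\partial D$.

\begin{lemma}\label{inv}
The following holds for all sufficiently small $\varepsilon$. If $\xi\in\A$ and $\mu$ is as in Lemma \ref{def}, then
\[
 u_\xi<\mu\ \text{ on }\partial D,\qquad |\mu|\le C,\qquad T\xi\in\A .
\]
\end{lemma}

\begin{proof}
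Since $\int T\xi=\kappa$, \eqref{L} gives a point $z_0\in B_{L/2}(0)$ with
\begin{equation}\label{z0}
 u_\xi(z_0)-\mu<c .
\end{equation}
Given $q\in\partial D$, let $H$ be the half-plane of points closer to $z_0$ than to $q$. Then $z_0'=q$, $|q-z_0|\ge L/2$, and
\[
 \tau=\frac{|q|^2-|z_0|^2}{2|q-z_0|}\ge\frac{|q|-|z_0|}2\ge\frac L4\ge1+\frac L8 .
\]
By Lemma \ref{key}, $u_\xi(z_0)-u_\xi(q)\ge\kappa/(256\pi)=c$. With \eqref{z0}, this gives $u_\xi(q)<\mu$.

Next write $\log\frac1{|z-w|}=\frac12\log M+\log\frac1{\sqrt M|z-w|}$. By (a), on $D$ we have
\[
 -\frac{\kappa}{2\pi}\log(2L)\le N\le\frac{\kappa}{4\pi}\log M
 +\frac M{2\pi}\int_{\sqrt M|w|<1}\log\frac1{\sqrt M|w|}\,dw
 =\frac{\kappa}{4\pi}\log M+\frac14 .
\]
Also $|\Phi|\le C\varepsilon\le1/4$ on $D$. Since $u_\xi(z_0)-c<\mu<\max_Du_\xi$, it follows that $|\mu|\le C$. The same bounds give
\[
 u_\xi-\mu<c+u_\xi-u_\xi(z_0)\le\rho\quad\text{on }D .
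\]
Hence $T\xi\le f(\rho)\le M$ by \eqref{M}, and $T\xi$ satisfies (a). As $f$ is nonnegative and nondecreasing, (b) follows from Lemma \ref{def}, and (c) follows from Lemma \ref{key} when $z'\in D$. When $z'\notin D$, (c) holds because $T\xi(z')=0$.
\end{proof}

\begin{lemma}\label{fix}
For all sufficiently small $\varepsilon$, the map $T$ has a fixed point in $\A$.
\end{lemma}

\begin{proof}
Schauder's theorem \cite[Corollary 11.2]{GT} states that a continuous map of a nonempty closed convex subset of a Banach space into itself has a fixed point if its image is precompact. The set $\A$ is weakly sequentially compact in $L^2(D)$. So both continuity and precompactness follow once we show that, whenever $\xi_n\rightharpoonup\xi$ in $\A$, a subsequence of $T\xi_n$ converges strongly to $T\xi$.

For each $z\in D$ the kernels defining $N$ and $\Phi$ belong to $L^2(D)$, so $u_{\xi_n}\to u_\xi$ pointwise. By Lemma \ref{inv}, the corresponding constants $\mu_n$ converge along a subsequence to some $\mu$. Then $T\xi_n\to f(u_\xi-\mu)$ a.e.\ in $D$ by \eqref{ae}. Since $0\le T\xi_n\le M$, the convergence also holds in $L^2(D)$. The limit has integral $\kappa$, so it is $T\xi$.
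\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Let $\lambda$ be large, and let $\xi$ be given by Lemma \ref{fix}. After a change on a null set, $\xi=f(u_\xi-\mu)\chi_D$ everywhere. Define $\zeta$ on $\Pi$ by \eqref{scale}, let $\zeta^\lambda$ be its odd extension in $x_1$, and put $\phi^\lambda=(-\Delta)^{-1}\zeta^\lambda$. Then $\phi^\lambda$ belongs to $C^1(\R^2)$, is odd in $x_1$, equals $\G\zeta$ in $\Pi$, and tends to $0$ at infinity.

Property (ii) follows from (b). Property (iii) holds because $u_\xi<\mu$ near $\partial D$, by Lemma \ref{inv} and continuity. Property (iv) follows from (iii), since $\zeta\ge0$ and $\int_\Pi\zeta=\kappa$.

To prove (i), set
\[
 \mu^\lambda=\mu+\frac{\kappa}{2\pi}\log\frac1\varepsilon-Wr=\frac{\kappa}{4\pi}\log\lambda+O(1),
 \qquad \psi=\phi^\lambda-Wx_1-\mu^\lambda .
\]
Let $B$ be the closed disk with center $b_1$ and radius $L\lambda^{-1/2}$. By \eqref{stream}, $\psi(x)=u_\xi(z)-\mu$ in $B$. Thus $\zeta^\lambda=\lambda f(\psi)$ in $B$, and $\psi<0$ on $\partial B$. In $\Pi\setminus B$ the function $\psi$ is harmonic. It equals $-\mu^\lambda<0$ on $\partial\Pi$, and its upper limit at infinity in $\Pi$ is at most $-\mu^\lambda$. By the maximum principle $\psi\le0$ in $\Pi\setminus B$, so $\zeta^\lambda=0=\lambda f(\psi)$ there. This proves (i).

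It remains to check \eqref{steady}. The function $F(\psi)$ is Lipschitz with compact support in $\Pi$. By \eqref{ae} and the chain rule,
\[
 \zeta^\lambda\,\nabla^\perp(\phi^\lambda-Wx_1)=\lambda\nabla^\perp\big(F(\psi)\big)\quad\text{a.e. in }\Pi .
\]
This field, extended by zero, is divergence free in the sense of distributions on $\R^2$. By symmetry, the same is true of the part of $\zeta^\lambda\nabla^\perp(\phi^\lambda-Wx_1)$ in $\{x_1<0\}$. Hence \eqref{steady} holds, and $\zeta^\lambda(x_1,x_2+Wt)$ solves \eqref{euler}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bu} G. R. Burton, Steady symmetric vortex pairs and rearrangements, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 108 (1988), 269--290.

\bibitem{CLZ} D. Cao, S. Lai and W. Zhan, Traveling vortex pairs for 2D incompressible Euler equations, \emph{Calc. Var. Partial Differential Equations} 60 (2021). We refer to the version arXiv:2012.10918.

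\bibitem{CLO} W. Chen, C. Li and B. Ou, Classification of solutions for an integral equation, \emph{Comm. Pure Appl. Math.} 59 (2006), 330--343.

\bibitem{CG} B. Chow and R. Gulliver, Aleksandrov reflection and nonlinear evolution equations, I: The $n$-sphere and $n$-ball, \emph{Calc. Var. Partial Differential Equations} 4 (1996), 249--264.

\bibitem{DDMP} J. D\'avila, M. del Pino, M. Musso and S. Parmeshwar, Asymptotic properties of vortex-pair solutions for incompressible Euler equations in $\R^2$, arXiv:2311.12039.

\bibitem{DMW} M. del Pino, M. Musso and J. Wei, Nondegeneracy of the Sadovskii vortex, arXiv:2609.13362.

\bibitem{ET} A. Eydeland and B. Turkington, A computational method of solving free-boundary problems in vortex dynamics, \emph{J. Comput. Phys.} 78 (1988), 194--214.

\bibitem{FK} W. M. Feldman and I. C. Kim, Dynamic stability of equilibrium capillary drops, \emph{Arch. Ration. Mech. Anal.} 211 (2014), 819--878.

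\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{HM} T. Hmidi and J. Mateu, Existence of corotating and counter-rotating vortex pairs for active scalar equations, \emph{Comm. Math. Phys.} 350 (2017), 699--747.

\bibitem{HT} D. Huang and J. Tong, Steady contiguous vortex-patch dipole solutions of the 2D incompressible Euler equation, arXiv:2406.09849.

\bibitem{MB} A. J. Majda and A. L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, Cambridge, 2002.

\bibitem{Nor} J. Norbury, Steady planar vortex pairs in an ideal fluid, \emph{Comm. Pure Appl. Math.} 28 (1975), 679--700.

\bibitem{SV} D. Smets and J. Van Schaftingen, Desingularization of vortices for the Euler equation, \emph{Arch. Ration. Mech. Anal.} 198 (2010), 869--925.

\bibitem{Tur} B. Turkington, On steady vortex flow in two dimensions, I, II, \emph{Comm. Partial Differential Equations} 8 (1983), 999--1030, 1031--1071.

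\bibitem{Wa} G. Wang, Asymptotic estimates for concentrated vortex pairs, arXiv:2203.11800.

\end{thebibliography}

\end{document}
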